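# Asymmetric blow-up for the SU(3) Toda system as a regular perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Aprile, Pistoia and Ruiz constructed solutions of the SU(3) Toda system that blow up with local masses $(4\pi,8\pi)$ and keep a residual mass. We give a short proof of their theorem. An explicit formula solves the system exactly on a fixed disc around the blow-up point. The rest of the problem is regular at $\lambda=0$, so the ordinary implicit function theorem applies, and no linearization around a bubble is needed. The proof also improves the error bound from $\lambda^{1/4-\varepsilon}$ to the sharp order $\lambda^{1/2}$ and gives an analytic branch of solutions.

## 1. The theorem

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain with $0\in\Omega$, not necessarily simply connected. Assume that $\Omega$ is invariant under $x\mapsto e^{2\pi i/k}x$ for some integer $k\ge3$. Functions invariant under this rotation are called *symmetric*, and a subscript $k$ denotes the symmetric subspace of a function space.

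For $\rho>4\pi$ and $\lambda>0$, consider

$$
\begin{cases}
-\Delta u_1=2\rho\,\dfrac{e^{u_1}}{\int_\Omega e^{u_1}}-\lambda e^{u_2}&\text{in }\Omega,\\[2mm]
-\Delta u_2=2\lambda e^{u_2}-\rho\,\dfrac{e^{u_1}}{\int_\Omega e^{u_1}}&\text{in }\Omega,\\[2mm]
u_1=u_2=0&\text{on }\partial\Omega.
\end{cases}\tag{1}
$$

This is the SU(3) Toda system with masses $\rho_1=\rho$ and $\rho_2=\lambda\int_\Omega e^{u_2}$. We make the same hypothesis as [DPR].

**(H)** The mean field equation
$$\Delta z+2a_0e^z=0,\qquad a_0=\frac{\rho-4\pi}{\int_\Omega e^z},$$
has a symmetric solution $z\in H^1_0(\Omega)$ for which
$$\Delta\xi+2a_0e^z\Big(\xi-\frac{\int_\Omega e^z\xi}{\int_\Omega e^z}\Big)=0\tag{2}$$
has no nonzero symmetric solution $\xi\in H^1_0(\Omega)$.

By elliptic regularity, $z\in C^\infty(\overline\Omega)$. Let $G$ be the Dirichlet Green function and $H$ its regular part, and put
$$\gamma=4\pi H(\cdot,0),\qquad g=4\pi G(\cdot,0)=\gamma-\log|x|^2 .$$
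Throughout, $j\in\{1,2\}$. The scales $\delta_j$ of [DPR] are given by
$$\delta_j^{2j}=\lambda d_j,\qquad d_1=\frac{a_0}{64}e^{3\gamma(0)+z(0)/2},\qquad d_2=\frac1{16}e^{3\gamma(0)-z(0)/2}.$$
The approximate solution of [DPR] is
$$W_\lambda=\Big(Pw_1-\tfrac12Pw_2+z,\ \ Pw_2-\tfrac12Pw_1-\tfrac12z\Big),\qquad w_j=\log\frac{8j^2\delta_j^{2j}}{(\delta_j^{2j}+|x|^{2j})^2},$$
where $Pw\in H^1_0(\Omega)$ is defined by $\Delta Pw=\Delta w$.

**Theorem.** *Let $\rho>4\pi$ and assume (H). There are $\lambda_0,C>0$ such that, for $0<\lambda<\lambda_0$, problem (1) has a smooth symmetric solution $u_\lambda=(u_1,u_2)$ with the following properties.*

*(i) $\|u_\lambda-W_\lambda\|_{H^1_0}+\|u_\lambda-W_\lambda\|_{L^\infty}\le C\sqrt\lambda$.*

*(ii) Write $u_1=2v_1-v_2$ and $u_2=2v_2-v_1$. Then, in $H^1(\Omega)\cap L^\infty(\Omega)$,*
$$
\begin{aligned}
v_1&=-\log(\delta_1^2+|x|^2)+4\pi H(x,0)+\tfrac12z+O(\sqrt\lambda),\\
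v_2&=-\log(\delta_2^4+|x|^4)+8\pi H(x,0)+O(\sqrt\lambda).
\end{aligned}
$$

*(iii) As $\lambda\to0$, both components blow up at the origin and nowhere else, and $\rho_2=8\pi+O(\lambda)$. The local masses*
$$\sigma_j=\lim_{R\to0}\lim_{\lambda\to0}\ \rho_j\,\frac{\int_{|x|<R}e^{u_j}}{\int_\Omega e^{u_j}}$$
*are $(\sigma_1,\sigma_2)=(4\pi,8\pi)$.*

*(iv) There are $\psi_j,M_j\in H^2_k(\Omega)$, depending real-analytically on $\lambda\in(-\lambda_0,\lambda_0)$, such that for $\lambda>0$*
$$v_j=j\gamma+\psi_j-\log\big(|x|^{2j}+\lambda M_j\big).\tag{3}$$

For $0<\beta<8\pi$, the Dirichlet problem for $\Delta z+\beta e^z/\int_\Omega e^z=0$ has exactly one solution, and this solution is nondegenerate. See [Su] for simply connected domains and [BL] for the general case. Uniqueness forces symmetry. So, exactly as in [DPR], **(H) holds automatically for $\rho\in(4\pi,8\pi)$**. The Theorem therefore contains both main results of [DPR], namely Theorem 1.1 and its general form, Theorem 2.2.

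### Previous work

D'Aprile, Pistoia and Ruiz [DPR] proved (i) with the bound $\lambda^{1/4-\varepsilon}$ in $H^1_0$, and (ii) in $H^1$ and (iii) with errors $o(1)$. The core of their proof is an $O(|\log\lambda|)$ bound for the inverse of the linearization at $W_\lambda$. They obtain it by a five-step contradiction argument on three scales, using weighted spaces and the nondegeneracy of singular Liouville bubbles [DEM]. Nonlinear estimates based on the Moser–Trudinger inequality complete the proof.

Asymmetric blow-up was also constructed by Ao and Wang [AW] on the disc, and without residual mass by Musso, Pistoia and Wei [MPW]. The recent extension to surfaces by Hu and Zhu [HZ] follows the scheme of [DPR, MPW]. In their computation of the Toda degree, Lee, Li, Wei, Yang and Zhang [LLWYZ] treat such blow-up points with residual mass on closed surfaces, without symmetry and for suitably chosen weights. They too correct a concentrating approximate solution. I know of no earlier proof of the theorem of [DPR] that avoids this singular linear analysis.

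### What is new

Near the origin, a solution of the limit system ($\lambda=0$) determines, by three integrations, an *exact* bubbling solution for every $\lambda>0$. We therefore impose the limit system inside a fixed disc and the full system outside it. The resulting equation is analytic across $\lambda=0$, and its linearization there is invertible directly by (H).

This removes the whole linear theory of [DPR], together with the residual and nonlinear estimates. It also gives (iv) and the rate $\sqrt\lambda$, which is sharp (Section 4).

The formula behind Lemma 1 is the classical representation of Toda solutions by holomorphic data [LS], and we verify it directly. Liouville's formula was used for the scalar problem on simply connected domains by Weston [We] and Moseley [Mo]. Applying the implicit function theorem to holomorphic data at a degenerate configuration is in the spirit of Traizet's opening of nodes [Tr].

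### Tools

Besides elliptic regularity, Sobolev extension and the Fredholm alternative, we use two textbook facts. "Analytic" means real-analytic.

* On a smooth bounded planar domain, $H^2$ is a Banach algebra embedded in the continuous functions on the closure. The map $f\mapsto e^f$ is analytic on $H^2$, and so is $f\mapsto\log f$ on $\{\min f>0\}$.
* If $F(y,\lambda)$ is an analytic map between Banach spaces, $F(y_0,\lambda_*)=0$, and $D_yF(y_0,\lambda_*)$ is an isomorphism, then the zeros of $F$ near $(y_0,\lambda_*)$ form an analytic graph $y=y(\lambda)$ [De, §15].

## 2. Exact solutions on a small disc

In the variables $v_j$, problem (1) asks for a number $a>0$ and a solution of
$$-\Delta v_1=a\,e^{2v_1-v_2},\qquad-\Delta v_2=\lambda\,e^{2v_2-v_1}\tag{4}$$
with $v=0$ on $\partial\Omega$ and $a\int_\Omega e^{2v_1-v_2}=\rho$.

Put $\lambda=0$ and $v_j=jg+\psi_j$. Then $g$ cancels from $2v_1-v_2$, and away from the origin (4) becomes the *limit system*
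$$-\Delta\psi_1=a\,e^{2\psi_1-\psi_2},\qquad-\Delta\psi_2=0.\tag{5}$$
It is solved in $\Omega$ by $\psi^0=(z/2,0)$ and $a=a_0$.

Let $D=\{|x|<r\}$ with $r\le1$ and $\overline D\subset\Omega$. Let $\mathcal H$ be the space of real harmonic functions in $H^2_k(D)$. Take $h=(h_1,h_2)\in\mathcal H^2$ and $a>0$, and put $s=a/4$. There are unique holomorphic functions $p,q$ on $D$ with
$$|p|^2=e^{2h_1-h_2},\qquad|q|^2=e^{3\gamma+2h_2-h_1},\qquad p(0),\,q(0)>0 .$$
By uniqueness they are symmetric, so they are power series in $x^k$. Define
$$A=\int p\,dx,\qquad B=\int x^{-3}q\,dx,\qquad S=\int A'B\,dx,\qquad T=AB-S,$$
integrating the Laurent series term by term with no constant of integration. The exponents in the three integrands are congruent to $0$, $-3$ and $-2$ modulo $k$. **Since $k\ge3$, the exponent $-1$ does not occur**, so the primitives exist.

The functions $A/x$, $x^2B$, $xS$ and $xT$ are power series in $x^k$. Their values at $0$ are $p(0)$, $-\frac12q(0)$, $\frac12p(0)q(0)$ and $-p(0)q(0)$. Set
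$$\Lambda=\log(1+s|A|^2),\qquad m_1=\frac s4\,e^{-\Lambda}|xS|^2,\qquad m_2=\frac14\big(|x^2B|^2+s|x|^2|xT|^2\big).\tag{6}$$
These functions are smooth, symmetric and nonnegative in $D$. Moreover $\Lambda(0)=0$, and
$$m_1(0)=\frac a{64}e^{(3\gamma+h_1+h_2)(0)}>0,\qquad m_2(0)=\frac1{16}e^{(3\gamma+2h_2-h_1)(0)}>0.\tag{7}$$

**Lemma 1.** *The pair $\psi=(h_1-\Lambda,\,h_2)$ solves (5) in $D$. For every $\lambda>0$, the functions*
$$v_j=j\gamma+\psi_j-\log(|x|^{2j}+\lambda m_j)$$
*are smooth and solve (4) in $D$.*

*Proof.* Let $\lambda\ge0$ and $t=\lambda/4$, and work first in $D\setminus\{0\}$. By (6), $v_j=jg+h_j-\log\tau_j$, where
$$\tau_1=1+s|A|^2+st|S|^2,\qquad\tau_2=1+t|B|^2+st|T|^2 .$$
Hence
$$e^{2v_1-v_2}=|A'|^2\frac{\tau_2}{\tau_1^2},\qquad e^{2v_2-v_1}=|B'|^2\frac{\tau_1}{\tau_2^2}.$$
If $\tau=\sum c_n|f_n|^2$ with holomorphic $f_n$ and constants $c_n\ge0$, Lagrange's identity gives
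$$\tau^2\Delta\log\tau=4\big(\tau\,\partial\bar\partial\tau-|\partial\tau|^2\big)=4\sum_{l<n}c_lc_n|f_lf_n'-f_nf_l'|^2 .$$
We have $S'=A'B$, $T'=AB'$ and $S+T=AB$. So the three Wronskians of $(1,A,S)$ are $A',\,A'B,\,A'T$, and those of $(1,B,T)$ are $B',\,B'A,\,B'S$. Therefore
$$\tau_1^2\Delta\log\tau_1=4s|A'|^2\tau_2,\qquad\tau_2^2\Delta\log\tau_2=4t|B'|^2\tau_1 .$$
Since $jg+h_j$ is harmonic, this is (4). For $\lambda=0$ it is (5).

The pair $\psi$ is smooth in $D$, and by (7) so is $v$ when $\lambda>0$. Hence the equations also hold at the origin. ∎

The next lemma shows that every symmetric solution of (5) near $\psi^0$ arises in this way.

**Lemma 2.** *The maps $\Lambda,m_1,m_2:\mathcal H^2\times(0,\infty)\to H^2_k(D)$ are analytic. If $r$ is small enough, there are a neighbourhood $\mathcal U$ of $(\psi^0|_D,a_0)$ in $H^2_k(D)^2\times(0,\infty)$ and an analytic map $h:\mathcal U\to\mathcal H^2$ with the following property. If $(\psi,a)\in\mathcal U$ solves (5) in $D$, then $h=h(\psi,a)$ satisfies*
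$$\psi=(h_1-\Lambda(h,a),\,h_2).$$

*Proof.* Give $H^2(D)$ the norm $\|f\|_r=\|f(r\,\cdot)\|_{H^2(\{|x|<1\})}$. The following operations are bounded. Their bounds do not depend on $r$, because the operations commute with dilations.

* Multiplication, and the embedding into $L^\infty$.
* The map $\Pi$ sending $f$ to the harmonic function with the same boundary values.
* Harmonic conjugation $\eta\mapsto\eta^*$, with $\eta^*(0)=0$. This follows from the Cauchy–Riemann equations and Poincaré's inequality.
* The maps $\sum c_nx^{kn}\mapsto\sum c_nx^{kn}/(kn+\ell)$ for $\ell=1,-2,-1$. Indeed, monomials are orthogonal in $H^2$, and $|kn+\ell|\ge1$.

Both $p$ and $q$ have the form $e^{(\eta+i\eta^*)/2}$ with $\eta$ affine in $h$. The last three maps send $p\mapsto A/x$, $q\mapsto x^2B$ and $p\,x^2B\mapsto xS$, respectively. This proves the first assertion.

Let $c=\psi^0(0)$, regarded as a pair of constant functions. Since $z$ is smooth, $\|\psi^0-c\|_r=O(r)$. So for small $r$ the open set
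$$\mathcal U=\{(\psi,a):\ \|\psi-c\|_r<1,\ \ \|\Pi\psi-c\|_r<\tfrac12,\ \ 0<a<2a_0\}$$
contains $(\psi^0|_D,a_0)$.

We have $|A|^2=|x|^2|A/x|^2$ and $\||x|^2\|_r=O(r^2)$. Hence $\Lambda$ and $D_h\Lambda$ have norm $O(r^2)$, uniformly for $\|h-c\|_r\le1$ and $0<a<2a_0$. For small $r$ and $(\psi,a)\in\mathcal U$, the map
$$h\mapsto\Pi\psi+(\Pi\Lambda(h,a),\,0)$$
is thus a contraction of the ball $\{\|h-c\|_r\le1\}\subset\mathcal H^2$ into its interior. Its fixed point $h(\psi,a)$ is analytic by the implicit function theorem.

By construction, $\tilde\psi=(h_1-\Lambda,h_2)$ equals $\psi$ on $\partial D$, and it solves (5) by Lemma 1. Suppose that $\psi$ also solves (5). Then $\psi_2=\tilde\psi_2$, since both are harmonic. Both pairs are bounded independently of $r$, so $\eta=\psi_1-\tilde\psi_1\in H^1_0(D)$ satisfies $|\Delta\eta|\le C|\eta|$ with $C$ independent of $r$. Thus
$$\int_D|\nabla\eta|^2\le C\int_D\eta^2\le Cr^2\int_D|\nabla\eta|^2,$$
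and $\eta=0$ if $r$ is small. ∎

**From now on $r$ is fixed**, independently of $\lambda$.

## 3. Existence

Let $X=H^2_k(\Omega)\cap H^1_0(\Omega)$ and $Y=L^2_k(\Omega)$, so that $\Delta:X\to Y$ is an isomorphism. Fix a bounded linear extension operator $E:H^2_k(D)\to H^2_k(\Omega)$ whose values vanish near $\partial\Omega$. To obtain one, multiply any extension by a cutoff and average over the $k$ rotations.

For $(\psi,a,\lambda)$ near $(\psi^0,a_0,0)$ in $X^2\times\mathbb R\times\mathbb R$, put
$$M_j=E\big[m_j\big(h(\psi|_D,a),\,a\big)\big],$$
and define $v$ on $\Omega\setminus\overline D$ by (3). Define $F=(F_1,F_2,F_3)$, with values in $Y^2\times\mathbb R$, by
$$
(F_1,F_2)=\begin{cases}
\big(\Delta\psi_1+ae^{2\psi_1-\psi_2},\ \ \Delta\psi_2\big)&\text{in }D,\\[1mm]
\big(\Delta v_1+ae^{2v_1-v_2},\ \ \Delta v_2+\lambda e^{2v_2-v_1}\big)&\text{in }\Omega\setminus\overline D,
\end{cases}
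$$
$$F_3=\int_\Omega\Delta\psi_1+\rho-4\pi .$$
Outside $D$ we have $|x|^{2j}+\lambda M_j\ge r^{2j}/2$ for small $\lambda$ of either sign. So $F$ is analytic on a full neighbourhood of $(\psi^0,a_0,0)$.

**Solving $F=0$.** At $\lambda=0$ we have $v_j=jg+\psi_j$, and the two lines defining $(F_1,F_2)$ become the same expression. Thus, on all of $\Omega$,
$$F(\psi,a,0)=\Big(\Delta\psi_1+ae^{2\psi_1-\psi_2},\ \ \Delta\psi_2,\ \ \int_\Omega\Delta\psi_1+\rho-4\pi\Big).$$
This vanishes at $(\psi^0,a_0)$, and its derivative there is
$$L(\xi,b)=\Big(\Delta\xi_1+a_0e^z(2\xi_1-\xi_2)+be^z,\ \ \Delta\xi_2,\ \ \int_\Omega\Delta\xi_1\Big).$$
The operator $L$ is a compact perturbation of the isomorphism $(\xi,b)\mapsto(\Delta\xi_1,\Delta\xi_2,b)$. It is therefore an isomorphism if it is injective.

Suppose that $L(\xi,b)=0$. Then $\xi_2=0$. Integrating the first component and using the third gives
$$b=-2a_0\frac{\int_\Omega e^z\xi_1}{\int_\Omega e^z}.$$
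So $\xi_1$ solves (2). By (H), $\xi_1=0$, and then $b=0$.

The implicit function theorem now gives an analytic curve $\lambda\mapsto(\psi,a)$ of zeros of $F$, defined for $|\lambda|<\lambda_0$. In particular,
$$\|\psi-\psi^0\|_{H^2(\Omega)}+|a-a_0|=O(|\lambda|).\tag{8}$$

**The zeros of $F$ solve (1).** Let $0<\lambda<\lambda_0$. The function $|x|^{2j}+\lambda M_j$ is positive outside $D$, as noted above. It is positive in $D$ because $m_j\ge0$ and $m_j(0)>0$. So (3) defines $v_j\in H^2_k(\Omega)$ on the whole domain.

Outside $\overline D$, the pair $v$ solves (4) because $F=0$. In $D$, the pair $\psi$ solves (5), so $v$ solves (4) by Lemmas 2 and 1. Since $v\in H^2(\Omega)^2$, the system holds across $\partial D$.

Near $\partial\Omega$ we have $v_j=jg+\psi_j$. Hence $v=0$ on $\partial\Omega$, and $v$ is smooth by elliptic regularity. Since $-\int_{\partial\Omega}\partial_\nu g=4\pi$, the divergence theorem gives
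$$-\int_\Omega\Delta v_j=4\pi j-\int_\Omega\Delta\psi_j .$$
Using $F_3=0$ for $j=1$ and (8) for $j=2$, we obtain
$$a\int_\Omega e^{u_1}=\rho,\qquad\rho_2=\lambda\int_\Omega e^{u_2}=8\pi+O(\lambda).\tag{9}$$
Thus $u_\lambda=(2v_1-v_2,\,2v_2-v_1)$ solves (1), and (iv) holds.

## 4. Asymptotics

It remains to read off (i)–(iii) from formula (3). We decrease $\lambda_0$ when necessary.

**Proof of (ii).** Along the curve, $h(0)=\psi(0)$ because $\Lambda(0)=0$. So (7) and (8) give $M_j(0)=d_j+O(\lambda)$. The holomorphic functions in (6) are bounded in $D$ uniformly in $\lambda$. By Cauchy's estimates, the second derivatives of $M_j$ are uniformly bounded for $|x|\le r/2$. Symmetry gives $\nabla M_j(0)=0$. Hence, on a fixed smaller disc $D'$ centred at $0$,
$$|\nabla M_j|\le C|x|,\qquad|M_j-d_j|\le C(\lambda+|x|^2),\qquad M_j\ge d_j/2.\tag{10}$$

By (3),
$$v_j=j\gamma+\psi_j-\log(|x|^{2j}+\delta_j^{2j})-\theta_j,\qquad\theta_j=\log\frac{|x|^{2j}+\lambda M_j}{|x|^{2j}+\lambda d_j}.\tag{11}$$
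In view of (8), we must show that $\theta_j=O(\sqrt\lambda)$ in $H^1\cap L^\infty$.

Outside $D'$, we have $\theta_j=O(\lambda)$ in $H^2$, since $|x|$ is bounded below and $M_j$ is bounded in $H^2$. In $D'$, the numerator and the denominator in (11) are both comparable to $|x|^{2j}+\lambda$, and
$$\nabla\theta_j=\frac{\lambda\nabla M_j}{|x|^{2j}+\lambda M_j}-\frac{\lambda(M_j-d_j)\,\nabla|x|^{2j}}{(|x|^{2j}+\lambda M_j)(|x|^{2j}+\lambda d_j)} .$$
Since $|x|\le1$, we have $(\lambda+|x|^2)|x|^{2j-2}\le\lambda+|x|^{2j}$ and $|x|^{2j}\ge|x|^4$. So (10) yields
$$|\theta_j|\le C\frac{\lambda(\lambda+|x|^2)}{\lambda+|x|^4}\le C\sqrt\lambda,\qquad|\nabla\theta_j|\le C\frac{\lambda|x|}{\lambda+|x|^4}\qquad\text{in }D'.$$
Finally,
$$\int_{\mathbb R^2}\frac{\lambda^2|x|^2}{(\lambda+|x|^4)^2}\,dx=\frac{\pi\lambda}2 .$$
This proves (ii).

**Proof of (i).** We have $W_\lambda=(2V_1-V_2,\,2V_2-V_1)$, where $V_j=\frac12Pw_j+\psi^0_j$. Moreover
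$$\tfrac12Pw_j=j\gamma-\log(|x|^{2j}+\delta_j^{2j})+R_j,$$
where $R_j$ is harmonic with boundary values $\log(1+\lambda d_j|x|^{-2j})$. Thus $R_j=O(\lambda)$ in $H^2(\Omega)$. By (8) and (11),
$$v_j-V_j=-\theta_j+O(\lambda)\quad\text{in }H^2(\Omega).\tag{12}$$
The bound on $\theta_j$ now gives (i).

**Proof of (iii).** By (3) and (10), $u_j(0)=\log(1/\lambda)+O(1)\to\infty$. For each fixed small $R>0$, we have $u_1\to z$ and $u_2\to3g-z/2$ uniformly on $\overline\Omega\cap\{|x|\ge R\}$. So the origin is the only blow-up point.

The estimate for $\rho_2$ is in (9). Subtracting the integrals over $\Omega\cap\{|x|\ge R\}$ from (9) gives
$$a\int_{|x|<R}e^{u_1}\to4\pi+a_0\int_{|x|<R}e^z,\qquad\lambda\int_{|x|<R}e^{u_2}\to8\pi .$$
Letting $R\to0$ gives $(\sigma_1,\sigma_2)=(4\pi,8\pi)$. The Theorem is proved. ∎

**Remark (sharpness).** Since $k\ge3$, formula (6) gives $M_2=M_2(0)+4M_1(0)|x|^2+O(|x|^3)$ near $0$, uniformly in $\lambda$. By (11) and (12),
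$$\lambda^{-1/2}(v_2-V_2)(\delta_2y)\to-\frac{4d_1}{\sqrt{d_2}}\,\frac{|y|^2}{1+|y|^4}$$
locally uniformly in $y\in\mathbb R^2$. The limit is not constant, and the Dirichlet integral is scale invariant and lower semicontinuous. So, for the solutions constructed here, both norms in (i) are bounded below by a positive multiple of $\sqrt\lambda$ as $\lambda\to0$.
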